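\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{proposition}{\scshape Proposition}
\newtheorem{corollary}{\scshape Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{\scshape Assumption}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2em}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title{\scshape One Proxy Is Enough:\\ Identifying Dynamic Partial-Equilibrium Effects\\ with Unproxied and Unobserved Confounders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Comparisons of units that differ in exposure to an aggregate treatment are confounded by other aggregates that move with it. Wang and Zhang (2026) identify the dynamic partial-equilibrium effect, which holds $K$ such confounders fixed, from data on every confounder and $K+1$ shock proxies. We prove that in their model the proxy for the treatment shock is enough, for every $K$, with feedback in both directions and without invertibility. The confounders need not even be observed. Under a rank condition on exposures, $2K+3$ units with uncorrelated disturbances replace them. Conversely, apart from degenerate cases, the identified set is the whole real line if the treatment proxy is missing, if the rank condition fails in the whole panel, or if one unrestricted shock is added to the model. We also give conditions under which the forward-looking effect is identified without news proxies, and we construct estimators that remain valid under noninvertibility.

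\medskip
\noindent\textsc{Keywords:} Exposure designs, external instruments, latent confounders, noninvertibility, partial-equilibrium effects.

\noindent\textsc{JEL Classification:} C26, C32, C33, E62.
\end{abstract}

\section{Introduction}

Applied work often measures the effect of an aggregate treatment, such as national defense spending, by comparing units that are more and less exposed to it. The usual target is the dynamic partial-equilibrium effect. This is the relative response of exposed units when the other aggregates that react to the treatment, the confounders, stay on their original paths. Time effects do not deliver it, because units differ in their sensitivity to the confounders and because the confounders feed back into the treatment. Donaldson (2026) calls the resulting error the HEDGE bias.

Wang and Zhang (2026, henceforth WZ) remove this bias with an instrumented local projection, HELP-IV. Their main result (Proposition~2, extended to $K$ confounders in Corollary~2) needs a proxy for the treatment shock, a proxy for each confounder shock, and data on each confounder. They recognize that so many proxies are often unavailable, and each of their remedies adds an assumption. One is an invertible structural vector autoregression (SVAR) of finite order. The other is an observed targeting rule, which covers only confounders that do not feed back. This paper determines which of these inputs identification actually requires.

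We first prove that the treatment proxy $z_t$ alone suffices in the model of WZ. Let $\psi_G(L)$ and $\psi_R(L)$ collect the covariances of the treatment $G_t$ and the confounders $R_t$ with current and lagged values of $z_t$. The series
\begin{equation}\label{eq:intro}
V_t=\psi_G(L)R_t-\psi_R(L)G_t
\end{equation}
is free of the treatment shock, whose two contributions cancel. Its leads and lags are therefore instruments that trace out the feedback from the confounders to the treatment. This feedback is all that the fixed-path experiment requires, so the confounder shocks never have to be recovered. No filter is inverted along the way, and the argument tolerates further shocks that enter only one side of the system.

We then dispense with data on the confounders. Contrasts between units that have no net exposure to the treatment are noisy measurements of the confounders, and contrasts in a second group of units supply instruments for them. The effect is thus identified when the confounders are unnamed, are unknown in number, and feed back into the treatment.

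We next show that the remaining requirements cannot be dropped. Without the treatment proxy the effect is unidentified, even if all confounder shocks are observed exactly. It is also unidentified if some latent confounder that matters for outcomes has an exposure collinear with treatment exposure. Finally, if the model may contain one omitted shock that enters both sides of the system, then every confounder shock used in the experiment needs a proxy again. The extra proxies in HELP-IV therefore buy robustness to such shocks, and are redundant in the model for which the method is stated.

Two further results complete the analysis. With forward-looking outcomes, WZ recover the full effect only if the proxied news shocks can offset the whole expected confounder path. We give conditions under which no news proxy is needed, and a counterexample outside these conditions. For the backward-looking model we also construct a consistent estimator under infinite-order dynamics and a $\sqrt T$-normal estimator under VARMA dynamics, invertible or not.

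\subsection{Related literature}

The model and the target are those of WZ, who build on the counterfactuals of Sims and Zha (2006), McKay and Wolf (2023), and Wang (2026). These methods take the responses to the offsetting shocks as inputs. Among corrections that use the cross section, Manuel (2026) controls for an observed targeting rule, and Arkhangelsky and Korovkin (2024) reweight units to remove unobserved aggregate confounders from a contemporaneous effect. Neither recovers the treatment path that prevails when confounders with feedback are held fixed.

A second literature asks what one proxy identifies. Under invertibility it identifies its own shock (Stock and Watson, 2018), and hence the span of the others. WZ use this fact in their fiscal application, and our result for invertible systems with observed confounders is not new. Plagborg-M{\o}ller and Wolf (2022) show that, with as many observables as shocks, the proxied shock is recoverable from leads and lags of the data. Our result does not need recoverability, which generally fails with further shocks or latent confounders. Barnichon and Mesters (2020) identify finitely parameterized equations from the lags of one shock when its responses are rich enough. We need no such richness. Wegner et al.\ (2024) decompose responses using one identified shock, but in invertible models and with channels defined by conditional prediction.

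Our proofs adapt several older devices. Hausman and Taylor (1983) use the residual of one equation as an instrument for another. Weinstein, Feder, and Oppenheim (1993) observe that, in a two-channel dynamic system with uncorrelated sources, one cross-coupling filter determines the other. The cancellation in \eqref{eq:intro} is the cross-relation of Xu et al.\ (1995). Splitting noisy measurements into regressors and instruments goes back to Madansky (1964) and underlies proximal causal inference (Miao, Geng, and Tchetgen Tchetgen, 2018). One of our non-identification arguments uses Blaschke factors, as in Lippi and Reichlin (1994).

\medskip
Section~\ref{sec:back} states the identification result and its converses. Section~\ref{sec:forward} treats forward-looking outcomes, Section~\ref{sec:est} treats estimation, and Section~\ref{sec:concl} concludes. The appendices contain the proofs.

\section{Backward-looking identification with one proxy}\label{sec:back}

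\subsection{Environment and the identification target}

We identify a lag polynomial $f(L)$ with the power series $f(x)=\sum_{j\ge0}f_jx^j$. Let $\A$ be the ring of real power series with absolutely summable coefficients, and let $\F$ be the field of ratios of its elements. Ranks of matrices of series are taken over $\F$. We write $\ord f$ for the index of the first nonzero coefficient of $f$.

\subsubsection{Model setup}

The treatment $G_t$ and the $K\ge1$ confounders $R_t$ satisfy
\begin{equation}\label{eq:svma}
W_t=\begin{pmatrix}G_t\\R_t\end{pmatrix}=\sum_kW^k(L)\epsilon_{k,t},
\qquad W^k=\begin{pmatrix}G^k\\R^k\end{pmatrix}\in\A^{1+K}.
\end{equation}
The finitely many shocks have mean zero and unit variance and are mutually and serially uncorrelated. They comprise the treatment shock $\epsilon_g$, the confounder shocks $\epsilon_{r_1},\dots,\epsilon_{r_K}$, and possibly \emph{further shocks}. A superscript $k$ always denotes the response to shock $k$. The row $G^r$ and the $K\times K$ matrix $R^r$ collect the responses to the confounder shocks.

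The outcome of unit $i$ and the treatment proxy are
\begin{align}
Y_{it}&=\mu_i+\lambda_t+s_i\varphi(L)G_t+c_i(L)R_t+u_{it},\label{eq:outcome}\\
z_t&=\kappa\epsilon_{g,t}+\eta_t,\qquad\kappa\ne0,\label{eq:proxy}
\end{align}
where $\varphi\in\A$ and $c_i\in\A^{1\times K}$. The exposure $s_i$ is observed. The loadings $c_i$ are unobserved and may be related to $s_i$ in any way. All moments are conditional on $(\mu_i,s_i,c_i)$. The model of WZ is the case with no further shocks, $\varphi=\beta(x)/(1-\rho x)$, and $c_{iq}=s_{ir_q}\gamma_q(x)/(1-\rho x)$, where $\beta$ and $\gamma_q$ are polynomials, $|\rho|<1$, and $s_{ir_q}$ is exposure to confounder $q$.

The researcher observes $G_t$, $z_t$, the panel, and a subset of the confounders, which may be empty. Let $K_u$ be the number of latent confounders and $c_i^u$ the loadings on them.

\subsubsection{The partial-equilibrium effect}

The experiment combines a unit treatment shock at date $0$ with confounder shocks $e_0,e_1,\dots$ that keep all $K$ confounders unchanged. If $R^r(0)$ is nonsingular, these offsets are the Taylor coefficients of $e=-(R^r)^{-1}R^g$. Define the feedback filter and the controlled treatment path by
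\[
D=G^r(R^r)^{-1},\qquad \breve G=G^g+G^re=G^g-DR^g.
\]
The partial-equilibrium effect $\beta_h^P$ is the outcome response at horizon $h$, per unit of exposure and of the impact movement in the treatment:
\begin{equation}\label{eq:target}
\beta^P(x)=\sum_{h\ge0}\beta_h^Px^h=\varphi(x)\,\breve G(x)/\breve G_0.
\end{equation}
The offsets may be explosive, since only finitely many of them affect each $\beta_h^P$.

\begin{assumption}[Aggregates]\label{ass:agg}
\leavevmode
\begin{enumerate}
\item $R^r(0)$ is nonsingular and $\breve G_0\ne0$.
\item Every further shock $k$ is of \emph{confounder type}, $G^k=DR^k$, or of \emph{treatment type}, $W^k\in\F W^g$.
\end{enumerate}
\end{assumption}

Part (i) is the relevance condition of WZ, and part (ii) is vacuous in their model. A shock is of confounder type if it reaches the treatment only through the confounders, and of treatment type if it reaches the confounders only through the treatment. News about the confounder equation is an example of the first type.

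\begin{assumption}[Panel]\label{ass:panel}
\leavevmode
\begin{enumerate}
\item The disturbances $u_{it}$ and $\eta_t$ have mean zero and bounded variances. At all leads and lags they are uncorrelated with the shocks, and $u_{it}$ is uncorrelated with $\eta_t$.
\item There is a finite group $A$ of units whose rows $(1,s_i,c_i^u)$ have rank $K_u+2$.
\item If $K_u>0$, there is a finite group $B$, disjoint from $A$, whose rows $(1,c_i^u)$ have rank $K_u+1$. The disturbances in $A$ are uncorrelated with those in $B$ at all leads and lags.
\end{enumerate}
\end{assumption}

With all confounders observed, part (ii) asks only for two units with different exposures. With latent confounders, take the specification of WZ with every $\gamma_q\ne0$, and let exposures be drawn independently across units. If they have a joint density, any $2K_u+3$ units satisfy the rank conditions almost surely. If they merely have a nonsingular covariance matrix, large enough groups do. Serial correlation and correlation within groups are unrestricted.

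\subsection{Identification by the treatment proxy}

The design uses three observed series, from which we drop constants.
\begin{itemize}
\item The outcome is $y_t=\sum_{i\in A}w_iY_{it}$, with weights such that $\sum w_i=0$ and $\sum w_is_i=1$.\footnote{With all confounders observed, $y_t$ may instead be the cross-sectional regression coefficient $\Cov(s_i,Y_{it})/\Var(s_i)$ that underlies the moments of WZ, with $Q_t=R_t$ and $U_t=W_t$. The orthogonality conditions used in the proof are then their independence and panel exclusion restrictions.}
\item The controls $Q_t$ stack the observed confounders and a basis of the contrasts in $A$ whose weights satisfy $\sum w_i=\sum w_is_i=0$.
\item The vector $U_t$ stacks $G_t$, the observed confounders, and the differences between each unit in $B$ and one fixed unit in $B$.
\end{itemize}
With two units and no latent confounders, $Q_t=R_t$ and $U_t=W_t$.

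For any of these series $X_t$, the proxy identifies
\[
\psi_X(x)=\sum_{j\ge0}\Cov(X_{t+j},z_t)x^j=\kappa X^g(x).
\]
Choose a component $U_*$ of $U$ whose series $\psi_*$ is nonzero. One always exists, and $G$ will do if the treatment shock moves it at some horizon. The instrument is
\begin{equation}\label{eq:V}
V_t=\psi_*(L)U_t-\psi_U(L)U_{*,t}.
\end{equation}
We look for filters $a=(a_G,a_Q)$ and $b=(b_y,b_G,b_Q)$ with entries in $\A$ such that, for all dates $t$ and $t'$,
\begin{align}
\Cov\bigl(a_G(L)G_t+a_Q(L)Q_t,\ V_{t'}\bigr)&=0,\label{eq:a}\\
\Cov\bigl(b_y(L)y_t+b_G(L)G_t+b_Q(L)Q_t,\ (z_{t'},V_{t'})\bigr)&=0.\label{eq:b}
\end{align}

\subsubsection{Why one proxy suffices}

The instrument $V_t$ contains no shock of treatment type, yet it varies with the confounder shocks in $K$ independent directions. A filtered combination of $G_t$ and $Q_t$ is therefore uncorrelated with $V$ exactly when confounder shocks do not move it. Such a combination is the treatment net of the feedback $D(L)R_t$, up to a scalar filter, and its response to the treatment shock reveals $\breve G$. Adding $z$ as an instrument exhausts the aggregate variation, so \eqref{eq:b} isolates the outcome equation. That $Q_t$ measures the confounders only through an unknown filter is harmless, since holding the confounders fixed also holds every filter of them fixed.

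\begin{proposition}[Identification with one proxy]\label{prop:main}
Suppose \eqref{eq:svma}--\eqref{eq:proxy} and Assumptions~\ref{ass:agg} and~\ref{ass:panel} hold. Then \eqref{eq:a} has a solution with $a_G\ne0$, and \eqref{eq:b} has a solution with $b_y\ne0$. Every such pair satisfies
\begin{equation}\label{eq:formula}
\kappa\breve G=\psi_G+\frac{a_Q\psi_Q}{a_G},\qquad \varphi=-\frac{b_G}{b_y}.
\end{equation}
Hence the second moments of $(y,Q,U,z)$ identify $\beta_h^P$ for every $h\ge0$.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:main}. The scale $\kappa$ cancels in \eqref{eq:target}. The formula does not use the number of latent confounders, the number of shocks, or any lag length.

\subsubsection{Why an SVAR is insufficient}

Let $\varphi=1$ and
\[
G_t=\tfrac12R_t+\epsilon_{g,t}+2\epsilon_{g,t-1},\qquad R_t=G_t+\epsilon_{r,t},
\]
so that most of the spending impulse arrives with a lag. Then $\breve G=1+2x$ and $\beta_1^P=2$. A proxy-SVAR, even with infinitely many lags, recovers the invertible representation, in which $2+x$ replaces $1+2x$. It therefore reports $1/2$.

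In our design, $\psi_G=\psi_R=2\kappa(1+2x)$, and \eqref{eq:intro} equals $2\kappa(1+2L)\epsilon_{r,t}$. Condition \eqref{eq:a} is solved by $a=(1,-\tfrac12)$, and \eqref{eq:formula} returns $\kappa(1+2x)$. Note that $V_t$ loads on a past confounder shock, so it is not a proxy in the sense of WZ.

\subsection{Why the remaining conditions are needed}

The identified set consists of the values of $\beta_h^P$ over all structures in the maintained model that generate the same distribution of observables. The next result holds at every data-generating process of the stated kind.

\begin{proposition}[Limits of identification]\label{prop:nec}
Suppose \eqref{eq:svma}--\eqref{eq:proxy} and Assumptions~\ref{ass:agg}(i) and~\ref{ass:panel}(i) hold, with no further shocks and $\varphi\ne0$. The identified set for $\beta_h^P$ is $\R$ in each of the following cases.
\begin{enumerate}
\item \emph{No treatment proxy.} The researcher observes the panel, $W$, and all confounder shocks, but not $z$, and $h>\ord\varphi$.
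\item \emph{One omitted shock.} The maintained model allows one unrestricted further shock. The error $\eta_t$ is white noise with positive variance. The researcher observes the panel, $W$, $z$, and all confounder shocks except the $q$th. The offsets $e_q$ of that shock are nonzero, and $h>\ord\varphi+\ord e_q$.
\item \emph{Collinear latent exposures.} There are $\alpha_0,\alpha_1\in\A$ and $v\in\A^K$, supported on the latent confounders, with $c_iv=\alpha_0+\alpha_1s_i$ for all units. The series $\delta=\alpha_1+\varphi Dv$ is nonzero, and $h>\ord\delta$. The researcher observes everything except the latent confounders.
\end{enumerate}
These statements remain true in the model with Gaussian shocks and disturbances.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:nec}. The restriction on $h$ in part (i) is exact, since $\beta_h^P=\varphi_h$ for $h\le\ord\varphi$. Part (ii) shows that Assumption~\ref{ass:agg}(ii) is substantive. A researcher who doubts it needs the confounder proxies of HELP-IV.

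In part (iii), a direction $v\ne0$ exists whenever exposures vary and the rank condition in Assumption~\ref{ass:panel}(ii) fails for the panel as a whole. The series $\delta$ is the effect on relative outcomes of moving the confounders in that direction, directly and through the treatment. A rank failure thus destroys identification unless the hidden direction has no such effect.

Combining Proposition~\ref{prop:main} with part (i) gives a complete answer for the benchmark model.

\begin{corollary}[Which proxies are needed]
In the backward-looking model of WZ with $K$ observed confounders, let $\varphi_0\ne0$ and $h\ge1$. A collection of proxies for individual shocks identifies $\beta_h^P$ if and only if it contains a proxy for the treatment shock.
\end{corollary}

\section{Forward-looking environment}\label{sec:forward}

Following Section~3.3 of WZ, take one observed confounder and replace \eqref{eq:outcome} by
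\begin{align}
(1-\rho L)Y_{it}=\mu_i+\lambda_t
&+s_i\Bigl(\beta(L)G_t+\sum_{j=1}^F\zeta_j^g\E_tG_{t+j}\Bigr)\nonumber\\
&+s_{ir}\Bigl(\gamma(L)R_t+\sum_{j=1}^F\zeta_j^r\E_tR_{t+j}\Bigr)+u_{it},\label{eq:forward}
\end{align}
where $\E_t$ is the linear projection on the shocks through date $t$. The experiment now uses only date-$t$ shocks, including news, to cancel the response of $R_t,\dots,R_{t+H}$, where $H\ge h+F$. The forward-looking effect $\beta_h^E$ is the resulting response at horizon $h$, normalized as before.

\begin{assumption}[News]\label{ass:news}
Every further shock is of confounder type, and the responses of $(R_t,\dots,R_{t+H})$ to the date-$t$ shocks other than $\epsilon_{g,t}$ span $\R^{H+1}$.
\end{assumption}

The first condition is a restriction that WZ do not impose, although their forward-looking simulation design in Section~5.1 satisfies it. The second asks only that enough news shocks exist, whereas their exactly identified case needs $H+1$ of these shocks to have proxies.

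\begin{proposition}[Forward-looking effect without news proxies]\label{prop:forward}
Suppose \eqref{eq:svma}, \eqref{eq:proxy}, \eqref{eq:forward}, and Assumptions~\ref{ass:agg}, \ref{ass:panel}(i), and~\ref{ass:news} hold. Then $\beta_h^E$ is identified, with $z$ as the only proxy, in each of the following cases.
\begin{enumerate}
\item The forecasts $\E_tR_{t+1},\dots,\E_tR_{t+F}$ are observed, and two units differ in $s_i$.
\item Either $\zeta^g=0$ or $D=0$, and Assumption~\ref{ass:panel}(ii)--(iii) holds with $K_u=1$ and $c_i^u=s_{ir}$.
\end{enumerate}
Outside these cases identification can fail. There are observationally equivalent Gaussian structures, satisfying all the common assumptions above, on which $\beta_0^E$ takes every nonzero real value.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:forward}. It treats expectations as additional confounders, observed in case (i) and latent in case (ii), and applies \eqref{eq:formula}. In the counterexample, news about the confounder reaches outcomes through the expected treatment. This channel has exposure exactly $s_i$, so the cross section cannot separate it from the treatment.

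\section{Estimation and inference}\label{sec:est}

We return to the model of Section~\ref{sec:back}, fix the units, and let $T\to\infty$. We take the choice of $U_*$ as given. We also assume that the rank condition in Assumption~\ref{ass:panel}(ii) holds at $x=0$, which is automatic with observed confounders. Let $Z_t=(y_t,G_t,Q_t')'$. Both estimators below insert estimates of $\psi$, $a$, and $b$ into \eqref{eq:formula} and \eqref{eq:target}.

\subsection{Infinite-order dynamics}

Let $C_{XV}(x)=\sum_{j\in\mathbb Z}\Cov(X_{t+j},V_t)x^j$, and let $\|\cdot\|$ sum the absolute values of all coefficients and entries. Conditions \eqref{eq:a} and \eqref{eq:b} read $aM_a=0$ and $bM_b=0$, where $M_a=C_{(G,Q)V}$ and $M_b=(\psi_Z,C_{ZV})$. Both matrices are polynomial in $\psi_Z(x)$, $\psi_U(1/x)$, and $C_{ZU}(x)$. Estimate these three series by sample covariances up to lag $m=\lfloor T^{1/4}\rfloor$. Let $\widehat a$ minimize
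\[
\|a\widehat M_a\|+T^{-1/8}\|a\|
\]
over polynomial vectors of degree at most $m$ with $a_G(0)=1$. This is a linear program. Define $\widehat b$ in the same way with $b_y(0)=1$, and call the resulting estimator $\widehat\beta_h$.

\subsection{VARMA dynamics}

Suppose that $A$ has exactly $K_u+2$ units. Suppose also that every response of $Z$ and $U$ is a polynomial of degree at most a known $n$, divided by a common polynomial $\Delta$ without zeros in the closed unit disc. Such an $n$ exists whenever $W^k$, $\varphi$, and $c_i$ are rational. The estimator $\widetilde\beta_h$ takes three steps.
\begin{enumerate}[label=\arabic*.]
\item For each component $U_j$ other than $U_*$, find polynomials $(p_j,q_j)$ such that $V_{j,t}=p_j(L)U_{j,t}+q_j(L)U_{*,t}$ is uncorrelated with $z_t,\dots,z_{t-2n}$.
\item With this $V$, find a polynomial $a$ that solves \eqref{eq:a} for $|t-t'|\le(K+2)n$.
\item Find a polynomial $b$ that solves \eqref{eq:b} over the same range.
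\end{enumerate}
In each step, try the degrees $0,1,2,\dots$ in turn. Minimize the Euclidean norm of the sample moments over coefficient vectors of unit length, and stop once the minimum is below $T^{-1/4}$.

\begin{proposition}[Estimation]\label{prop:est}
Suppose the conditions of Proposition~\ref{prop:main} and of this section hold.
\begin{enumerate}
\item Let every entry $f$ of $W^k$, $\varphi$, and $c_i$ satisfy $\sum_jj|f_j|<\infty$. Let the sample covariances up to lag $m$ have mean absolute errors bounded by a common multiple of $T^{-1/2}$. Then $\widehat\beta_h\xrightarrow{p}\beta_h^P$.
\item Under VARMA dynamics, let every finite set of sample covariances be jointly $\sqrt T$-asymptotically normal. Then, with probability tending to one, $\widetilde\beta_h=f(\widehat\Gamma)$ for a finite vector $\widehat\Gamma$ of sample covariances and a function $f$ that is smooth near the true $\Gamma$. Moreover,
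\[
\sqrt T(\widetilde\beta_h-\beta_h^P)\xrightarrow{d}N\bigl(0,\nabla f(\Gamma)'\,\Omega\,\nabla f(\Gamma)\bigr),
\]
where $\Omega$ is the asymptotic covariance matrix of $\widehat\Gamma$.
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix~\ref{app:est}. When the limiting variance is positive, a consistent estimate of $\Omega$ yields the usual confidence intervals. These are valid pointwise and are not robust to a weak proxy.

\section{Conclusion}\label{sec:concl}

In the model of WZ, the proxy for the treatment shock is necessary and sufficient for the dynamic partial-equilibrium effect. Confounder proxies serve to guard against omitted shocks that enter both sides of the system. Data on the confounders can be replaced by a small number of units with heterogeneous exposures.

Several questions remain open. We have not shown that $2K_u+3$ is the smallest sufficient number of units. The forward-looking conditions are sufficient, and we have not characterized every case in which that effect is identified. We also offer no evidence on finite-sample performance, where additional proxies may improve precision even though identification does not require them.

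\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arkhangelsky, D., and V. Korovkin (2024). On policy evaluation with aggregate time-series instruments. arXiv:1905.13660.
\item Barnichon, R., and G. Mesters (2020). Identifying modern macro equations with old shocks. \emph{Quarterly Journal of Economics} 135, 2255--2298.
\item Donaldson (2026). Working paper, as cited and described in Wang and Zhang (2026).
\item Hausman, J. A., and W. E. Taylor (1983). Identification in linear simultaneous equations models with covariance restrictions: An instrumental variables interpretation. \emph{Econometrica} 51, 1527--1549.
\item Lippi, M., and L. Reichlin (1994). VAR analysis, nonfundamental representations, Blaschke matrices. \emph{Journal of Econometrics} 63, 307--325.
\item Madansky, A. (1964). Instrumental variables in factor analysis. \emph{Psychometrika} 29, 105--113.
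\item Manuel (2026). Working paper, as cited and described in Wang and Zhang (2026).
\item McKay, A., and C. K. Wolf (2023). What can time-series regressions tell us about policy counterfactuals? \emph{Econometrica} 91, 1695--1725.
\item Miao, W., Z. Geng, and E. J. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.
\item Plagborg-M{\o}ller, M., and C. K. Wolf (2022). Instrumental variable identification of dynamic variance decompositions. \emph{Journal of Political Economy} 130, 2164--2202.
\item Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill.
\item Sims, C. A., and T. Zha (2006). Does monetary policy generate recessions? \emph{Macroeconomic Dynamics} 10, 231--272.
\item Stock, J. H., and M. W. Watson (2018). Identification and estimation of dynamic causal effects in macroeconomics using external instruments. \emph{Economic Journal} 128, 917--948.
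\item Wang, E. (2026). Local projections identify the same policy counterfactuals as empirical and structural models. arXiv:2409.09577.
\item Wang, E., and R. Zhang (2026). Hedging out the HEDGE bias: Identifying dynamic partial-equilibrium effects with panel LP-IV. arXiv preprint, November 2026.
\item Wegner, E., L. Lieb, S. Smeekes, and I. Wilms (2024). Transmission channel analysis in dynamic models. arXiv:2405.18987.
\item Weinstein, E., M. Feder, and A. V. Oppenheim (1993). Multi-channel signal separation by decorrelation. \emph{IEEE Transactions on Speech and Audio Processing} 1, 405--413.
\item Xu, G., H. Liu, L. Tong, and T. Kailath (1995). A least-squares approach to blind channel identification. \emph{IEEE Transactions on Signal Processing} 43, 2982--2993.
\end{list}}

\appendix
\numberwithin{equation}{section}
\section{Identification results}

A bounded analytic function on the unit disc that is not identically zero has nonzero boundary values almost everywhere (Rudin, 1987, Theorem~17.18). This applies to every nonzero element of $\A$. Hence elements of $\F$ have values almost everywhere on the unit circle, and only the zero element vanishes almost everywhere. Applying this to a maximal minor shows that a matrix of full column rank over $\F$ has full column rank almost everywhere on the circle. A superscript $*$ denotes the conjugate transpose.

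\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}

\begin{proof}
\emph{Step 1: loadings.} All contrasts remove $\lambda_t$. By \eqref{eq:outcome}, there are matrices $\Lambda_y$, $\Lambda_Q$, and $\Lambda_U$ such that, for every shock $k$,
\begin{equation}\label{eq:load}
y^k=\varphi G^k+\Lambda_yR^k,\qquad Q^k=\Lambda_QR^k,\qquad U^k=\Lambda_UW^k.
\end{equation}
The matrix $\Lambda_Q$ has full column rank. Indeed, suppose $\Lambda_Qv=0$. The rows for the observed confounders force the corresponding entries of $v$ to vanish. The other rows then say that $(c_i^uv^u)_{i\in A}$, where $v^u$ is the latent part of $v$, lies in the span of $(1)_{i\in A}$ and $(s_i)_{i\in A}$. Assumption~\ref{ass:panel}(ii) gives $v^u=0$. The same argument with Assumption~\ref{ass:panel}(iii) shows that $\Lambda_U$ has full column rank.

Apart from shocks, $y$ and $Q$ contain only disturbances from $A$, and $U$ contains only disturbances from $B$. The remaining steps use only these facts and Assumptions~\ref{ass:agg} and~\ref{ass:panel}. They allow $\varphi$ and the matrices in \eqref{eq:load} to have entries in $\F$.

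\emph{Step 2: the instrument.} Let $\bar D=\binom{D}{I_K}$. Let $\mathcal C$ be the set of shocks with $W^k=\bar DR^k$, which includes $r_1,\dots,r_K$. Since
\[
W^g=\bar DR^g+(\breve G,0,\dots,0)'
\]
and $\breve G\ne0$, the square matrix $(W^g,\bar D)$ is nonsingular. In particular, $\psi_U=\kappa\Lambda_UW^g\ne0$, so $U_*$ exists.

Write $V_t=P(L)U_t$, where $P=\psi_*I-\psi_U\iota'$ and $\iota$ selects $U_*$. The kernel of $P$ is $\F\psi_U$. Put $\Theta=P\Lambda_U\bar D$. If $\Theta v=0$, then $\Lambda_U\bar Dv\in\F\Lambda_UW^g$. Hence $\bar Dv\in\F W^g$, and so $v=0$. Thus $\Theta$ has full column rank. Moreover, $V^k=\Theta R^k$ for $k\in\mathcal C$, while $V^k=0$ for $k\notin\mathcal C$, because then $W^k\in\F W^g$.

\emph{Step 3: the moments.} Let $\xi_t$ be a scalar series obtained by applying filters in $\A$ to $(y,G,Q)$. By \eqref{eq:load}, $\xi^k=\ell W^k$ for a row $\ell$ over $\F$ that does not depend on $k$. The disturbances in $\xi$ and $V$ are uncorrelated with each other and with the shocks. Hence, almost everywhere on the circle,
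\[
\sum_{j\in\mathbb Z}\Cov(\xi_{t+j},V_t)x^j=\sum_k\xi^k(V^k)^*
=\ell\bar D\Bigl(\sum_{k\in\mathcal C}R^k(R^k)^*\Bigr)\Theta^*.
\]
The matrix in parentheses dominates $R^r(R^r)^*$ and is therefore positive definite almost everywhere. The matrix $\Theta^*$ has full row rank almost everywhere. It follows that
\begin{equation}\label{eq:iff}
\xi\text{ is uncorrelated with }V\iff\ell\bar D=0,\qquad
\xi\text{ is uncorrelated with }z\iff\ell W^g=0.
\end{equation}
The second equivalence holds because $\psi_\xi=\kappa\ell W^g$.

\emph{Step 4: the solutions.} In \eqref{eq:a}, $\ell=(a_G,a_Q\Lambda_Q)$, so the condition is
\[
a_GD+a_Q\Lambda_Q=0.
\]
Since $\Lambda_Q$ has a left inverse over $\F$, there is a solution over $\F$ with $a_G=1$. Clearing denominators gives one over $\A$. Every solution satisfies
\[
a_G\psi_G+a_Q\psi_Q=\kappa(a_GG^g+a_Q\Lambda_QR^g)=\kappa a_G(G^g-DR^g)=\kappa a_G\breve G.
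\]

In \eqref{eq:b}, $\ell=(b_y\varphi+b_G,\ b_y\Lambda_y+b_Q\Lambda_Q)$. By \eqref{eq:iff} and the nonsingularity of $(W^g,\bar D)$, the condition is $\ell=0$. A solution with $b_y\ne0$ exists for the same reason as before, and every solution has $b_G=-b_y\varphi$. This proves \eqref{eq:formula}, and \eqref{eq:target} then determines $\beta^P$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nec}}\label{app:nec}

\begin{proof}
In each case we construct alternative structures, marked by a tilde, that generate the same observed random variables. The constructions are linear and hence preserve Gaussianity. Let $j_0=\ord\varphi$. The first nonzero coefficient of $\beta^P$ is $\varphi_{j_0}$.

(i) Put $d=h-j_0\ge1$ and $\theta(x)=(\alpha+x^d)/(1+\alpha x^d)$, where $0<|\alpha|<1$. Then $\theta\in\A$ and $\theta(x)\theta(1/x)=1$. Hence $\tilde\epsilon_{g,t}=\theta(L^{-1})\epsilon_{g,t}$ is white noise with unit variance, uncorrelated with the other shocks and the disturbances. With $\tilde W^g=\theta W^g$, the series $W_t$ is unchanged. The controlled path becomes $\theta\breve G$, whose constant term is nonzero. Since
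\[
\theta(x)/\theta(0)=1+(\alpha^{-1}-\alpha)x^d+O(x^{2d}),
\]
we obtain $\tilde\beta_h^P=\beta_h^P+(\alpha^{-1}-\alpha)\varphi_{j_0}$. The factor $\alpha^{-1}-\alpha$ takes every nonzero real value.

(ii) Let $\sigma^2=\Var(\eta_t)$ and $\varsigma^2=\kappa^2+\sigma^2$, and define
\[
\tilde\epsilon_{g,t}=z_t/\varsigma,\qquad o_t=(\sigma^2\epsilon_{g,t}-\kappa\eta_t)/(\sigma\varsigma).
\]
These are mutually uncorrelated white noises with unit variance, and $\epsilon_{g,t}=(\kappa\tilde\epsilon_{g,t}+\sigma o_t)/\varsigma$. Put $j_1=\ord e_q$ and $d=h-j_0-j_1\ge1$. For $|\omega|<\pi/2$, let
\[
\tilde\epsilon_{r_q,t}=\cos\omega\;\epsilon_{r_q,t}+\sin\omega\;o_{t+d},\qquad
\tilde\epsilon_{o,t}=-\sin\omega\;\epsilon_{r_q,t}+\cos\omega\;o_{t+d}.
\]
Together with $\tilde\epsilon_g$ and the other confounder shocks, these give a representation \eqref{eq:svma} of the same $W_t$, with the single further shock $\tilde\epsilon_o$. The series $z_t$ is a valid proxy for $\tilde\epsilon_{g,t}$, and
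\[
\tilde W^g=(\kappa/\varsigma)W^g,\qquad
\tilde W^{r_q}=\cos\omega\,(W^{r_q}+\tau x^dW^g),\qquad \tau=(\sigma/\varsigma)\tan\omega.
\]
The impact matrix of the confounder shocks remains nonsingular because $d\ge1$.

Absorb the factor $\cos\omega$ into the new offsets $\tilde e$. The new experiment moves $W$ by $\chi W^g+W^r\tilde e$, where $\chi=\kappa/\varsigma+\tau x^d\tilde e_q$. Holding $R$ fixed requires $\tilde e=\chi e$, and so $\chi=(\kappa/\varsigma)/(1-\tau x^de_q)$. The new controlled path is $\chi\breve G$. Thus $\tilde\beta^P=\beta^P/(1-\tau x^de_q)$ and
\[
\tilde\beta_h^P=\beta_h^P+\tau\,\varphi_{j_0}\,e_{q,j_1},
\]
where $\tau$ takes every real value.

(iii) Put $d=h-\ord\delta\ge1$. For $\tau\in\R$, define
\[
\tilde R_t=R_t-\tau L^dv(L)G_t,\qquad
\tilde\varphi=\varphi+\tau x^d\alpha_1,\qquad
\tilde\lambda_t=\lambda_t+\tau L^d\alpha_0(L)G_t.
\]
The outcomes, shocks, observed confounders, and impact responses are unchanged. Along any path generated by a unit treatment shock and offsets, the responses satisfy $G=\breve G+DR$. Holding $\tilde R$ fixed means $R=\tau x^dvG$, so the new controlled path is $\breve G/(1-\tau x^dDv)$. Therefore
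\[
\tilde\beta^P-\beta^P=\frac{\breve G}{\breve G_0}\cdot\frac{\tau x^d\delta}{1-\tau x^dDv}.
\]
The coefficient on $x^h$ is $\tau$ times the first nonzero coefficient of $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:forward}}\label{app:forward}

\begin{proof}
For $f\in\F$ analytic at zero, let $Sf=(f-f(0))/x\in\F$. The response of $\E_tR_{t+j}$ to shock $k$ is $S^jR^k$, and likewise for $G$. Define
\[
\mathcal T_g(f)=\frac{\beta f+\sum_j\zeta_j^gS^jf}{1-\rho x},\qquad
\mathcal T_r(f)=\frac{\gamma f+\sum_j\zeta_j^rS^jf}{1-\rho x}.
\]
Net of time effects, the response of unit $i$ to shock $k$ is $s_i\mathcal T_g(G^k)+s_{ir}\mathcal T_r(R^k)$. By Assumption~\ref{ass:news},
\begin{equation}\label{eq:rule}
G^k=DR^k+\mathbf 1\{k=g\}\breve G\quad\text{for all }k.
\end{equation}
In the experiment, the confounder response is $O(x^{H+1})$, so the treatment response is $\breve G+O(x^{H+1})$. The coefficient on $x^h$ in $\mathcal T_g(f)$ or $\mathcal T_r(f)$ involves only $f_0,\dots,f_{h+F}$. Hence $\beta_h^E$ is the coefficient on $x^h$ in $\varphi^\sharp\breve G/\breve G_0$, where $\varphi^\sharp=\mathcal T_g(\breve G)/\breve G$.

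\emph{Identification.} We enlarge the confounder vector to $R_t^\sharp$. In case (i), let
\[
R_t^\sharp=(R_t,\E_tR_{t+1},\dots,\E_tR_{t+F})'.
\]
In case (ii), let $R_t^\sharp=(R_t,\sum_j\zeta_j^r\E_tR_{t+j})'$ with the second component latent, and omit that component if $\zeta^r=0$. By the spanning condition, some shocks other than $\epsilon_g$ have a nonsingular impact matrix on $R^\sharp$. Take them as the confounder shocks. By \eqref{eq:rule}, the feedback filter of the enlarged system is $(D,0,\dots,0)$, all further shocks are of confounder type, and the controlled path is still $\breve G$. Thus Assumption~\ref{ass:agg} holds for $(G,R^\sharp)$.

In both cases, $\mathcal T_r(R^k)$ is an $\F$-linear function of $R^{\sharp k}$ that does not depend on $k$. The same is true of $\mathcal T_g(DR^k)$. In case (ii) it is a fixed multiple of $R^k$. In case (i) the claim follows from the identities
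\[
S^j(Df)=D\,S^jf+\sum_{l<j}f_l\,S^{j-l}D,\qquad f_l=S^lf-xS^{l+1}f.
\]
By \eqref{eq:rule}, we also have $\mathcal T_g(G^k)=\mathcal T_g(DR^k)+\varphi^\sharp(G^k-DR^k)$. The response of unit $i$ therefore has the form $s_i\varphi^\sharp G^k+c_i^\sharp R^{\sharp k}$ for a row $c_i^\sharp$ over $\F$. In case (ii), its latent entry is $s_{ir}/(1-\rho x)$. So \eqref{eq:load} holds with the required ranks, and the proof of Proposition~\ref{prop:main} identifies $\varphi^\sharp\breve G/\breve G_0$.

\emph{Counterexample.} Let $\epsilon_g$, $\epsilon_r$, $n$, and $\nu$ be independent standard Gaussian white noises. For any constants $s_i$ and $c_i$, let
\begin{gather*}
R_t=\epsilon_{g,t-2}+\epsilon_{r,t}+\nu_t+n_{t-1},\qquad G_t=R_t+\epsilon_{g,t},\\
Y_{it}=s_i(\epsilon_{g,t-1}+n_t)+c_iR_t+u_{it}.
\end{gather*}
Fix $\tau\ne0$. Let the two further shocks of date $t$ be $\nu_t+\tau n_t$ and $n_{t+1}-\tau\nu_{t+1}$, each divided by $\sqrt{1+\tau^2}$. The responses of $R$ to $\epsilon_r$ and to these two shocks are proportional to $1$, $1+\tau x$, and $x(x-\tau)$. They span the polynomials of degree at most two. Also $D=\breve G=1$, so Assumptions~\ref{ass:agg} and~\ref{ass:news} hold with $H=F=2$ and $h=0$.

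Under this information structure, $n_t$ is known at date $t$, $\E_t(\nu_{t+1}+\tau n_{t+1})=0$, and $\E_t\nu_{t+2}=0$. Therefore
\[
\E_tG_{t+1}+\tau\E_tG_{t+2}=\epsilon_{g,t-1}+n_t+\tau\epsilon_{g,t}
=\epsilon_{g,t-1}+n_t+\tau(G_t-R_t).
\]
Thus \eqref{eq:forward} holds with $\rho=0$, $\beta=-\tau$, $\zeta^g=(1,\tau)$, $\gamma=1$, $\zeta^r=0$, and $s_{ir}=c_i+\tau s_i$. Hence $\beta_0^E=-\tau$, although $(Y,G,R,\epsilon_g,\epsilon_r)$ does not depend on $\tau$.
\end{proof}

\section{Estimation and inference: proof of Proposition~\ref{prop:est}}\label{app:est}

\begin{proof}
By Step 1 of Appendix~\ref{app:main}, applied at $x=0$, the matrix $\Lambda_Q(0)$ has full column rank.

(i) The norm $\|\cdot\|$ is submultiplicative, and the condition $\sum_j|j||f_j|<\infty$ is preserved under sums and products. Truncation at lag $m$ therefore costs $O(1/m)$, while sampling error costs $O_p(m/\sqrt T)$. Hence $\|\widehat M_a-M_a\|$ and $\|\widehat M_b-M_b\|$ are $O_p(T^{-1/4})$.

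Choose $K$ components of $Q$ whose loading matrix $\Lambda$ is nonsingular at zero, and put $J=\Lambda R^r$. With zeros on the other components of $Q$, the vectors
\[
a^\circ=\frac{(\det J,\ -G^r\adj J)}{\det J(0)},\qquad
b^\circ=\frac{(\det\Lambda,\ -\varphi\det\Lambda,\ -\Lambda_y\adj\Lambda)}{\det\Lambda(0)}
\]
solve \eqref{eq:a} and \eqref{eq:b}. They also satisfy the normalizations and the summability condition. Comparing the objective at $\widehat a$ with its value at the truncation of $a^\circ$ gives
\[
\|\widehat a\widehat M_a\|+T^{-1/8}\|\widehat a\|\le T^{-1/8}\|a^\circ\|+O_p(T^{-1/4}).
\]
Thus $\|\widehat a\|\le\|a^\circ\|+o_p(1)$ and $\|\widehat aM_a\|=o_p(1)$. The same holds for $\widehat b$.

Given any subsequence, pass to a further one along which these $o_p(1)$ terms and the errors in $\widehat\psi$ vanish almost surely. Fix an outcome in this event. By boundedness, every subsequence of $\widehat a$ has a further subsequence that converges coefficient by coefficient to some $a$ over $\A$ with $a_G(0)=1$. The coefficients of $M_a$ tend to zero, so each coefficient of $\widehat aM_a$ converges to that of $aM_a$. Hence $aM_a=0$, and Proposition~\ref{prop:main} applies to $a$. The same argument applies to $\widehat b$.

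Under the normalizations, the first $h+1$ Taylor coefficients of the right sides of \eqref{eq:formula} are polynomials in the first $h+1$ coefficients of $a$, $b$, and $\psi$. Since $\kappa\breve G_0\ne0$, every limit point of $\widehat\beta_h$ equals $\beta_h^P$. This proves convergence in probability.

(ii) We first show that the finitely many moments imply all the others. In step 1, a candidate of degree at most $n$ has a response to $\epsilon_g$ equal to a polynomial of degree at most $2n$ divided by $\Delta$. This response is zero if its first $2n+1$ coefficients are. The condition is thus $p_j\psi_{U_j}+q_j\psi_*=0$. It has a nonzero solution of degree at most $n$, and every nonzero solution has $p_j\ne0$. Each row of the resulting filter is a nonzero multiple of the corresponding row of $P$. The kernel is therefore the same, which is all that the proof of Proposition~\ref{prop:main} requires of $P$.

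In steps 2 and 3, let $\xi$ be formed from a candidate of degree at most $(K+1)n$. On the unit circle, $C_{\xi V}=\Pi/|\Delta|^2$, where $\Pi$ is a row of Laurent polynomials with exponents at most $(K+2)n$ in absolute value. If the coefficients of $C_{\xi V}$ vanish over that range, then $\int\Pi\Pi^*/|\Delta|^2=0$, so $\Pi=0$. The moments involving $z$ are handled as in step 1.

Next we show that the solution of lowest degree is unique. Here $Q$ has $K$ components. By \eqref{eq:iff}, condition \eqref{eq:a} says that $a$ annihilates the responses of $(G,Q)$ to $\epsilon_r$, which form a $(K+1)\times K$ matrix of rank $K$. Condition \eqref{eq:b} says that $b$ annihilates the responses of $Z$ to $(\epsilon_g,\epsilon_r)$, which form a $(K+2)\times(K+1)$ matrix of rank $K+1$. In each of the three steps, the solutions thus form a one-dimensional space over the rational functions. In steps 2 and 3, the signed maximal minors of the numerator matrices give a solution of degree at most $(K+1)n$.

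All polynomial solutions are polynomial multiples of one solution with coprime entries. The population moment matrix therefore has a trivial null space below the degree of this solution and a one-dimensional null space at that degree. The ratios $a_Q/a_G=-D\Lambda_Q^{-1}$, $b_G/b_y=-\varphi$, and $b_Q/b_y=-\Lambda_y\Lambda_Q^{-1}$ are analytic at zero. Coprimeness then implies $a_G(0)\ne0$ and $b_y(0)\ne0$.

Finally, the sample moment matrices in step 1 are $\sqrt T$-consistent, so the threshold $T^{-1/4}$ selects the lowest degree with probability tending to one. At that degree, the minimizer is the eigenvector of the Gram matrix of the sample moments that belongs to its smallest eigenvalue. This eigenvalue is simple in the population, so the minimizer is, up to sign, a smooth function of the sample covariances. It is therefore $\sqrt T$-consistent, and the same argument applies to steps 2 and 3. The signs affect neither the later minimizations nor the ratios in \eqref{eq:formula}.

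Since $a_G(0)$, $b_y(0)$, and $\kappa\breve G_0$ are nonzero, we obtain $\widetilde\beta_h=f(\widehat\Gamma)$ with $f$ smooth near $\Gamma$. Proposition~\ref{prop:main} gives $f(\Gamma)=\beta_h^P$, and the delta method gives the stated limit.
\end{proof}

\end{document}
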